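\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\me}{\mathrm e}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{Phase diagrams of random substitution subshifts and the undecidability of intrinsic ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random substitution is a finite rule that generates a hierarchical subshift, usually of positive entropy. Gohlke, Mitchell, Rust and Samuel asked when the subshift of a primitive random substitution has a unique measure of maximal entropy. We show that no algorithm can tell. The problem is $\Pi^0_2$-complete for constant length, and remains so for recognisable random substitutions on twelve letters. We go on to determine all phase diagrams in this class: a set of real numbers is the set of inverse temperatures at which some rational one-letter potential has a unique equilibrium state if and only if it is an effective $G_\delta$. In the recognisable case we also characterise the possible letter frequencies of the measures of maximal entropy, which need not be computable. The proofs show that the renormalisation map of a random substitution, a polynomial map with non-negative coefficients, can run an arbitrary program. Finally, all of these phase diagrams occur for two-dimensional shifts of finite type.
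\end{abstract}

\maketitle

\section{Introduction}

A random substitution offers a finite list of images for each letter, and different occurrences of a letter choose their images independently. Godr\`eche and Luck \cite{GL} used such rules to model quasicrystals in which long-range order coexists with positive entropy. The resulting subshifts typically carry many invariant measures. It is then natural to single out those of maximal entropy, or more generally the equilibrium states of a potential, and to ask whether there is only one. For irreducible shifts of finite type in one dimension there is, by classical results \cite{Bowen,Walters}. For random substitutions the question is more delicate.

Gohlke, Mitchell, Rust and Samuel \cite[Theorem~4.8]{GMRS} proved intrinsic ergodicity, that is, uniqueness of the measure of maximal entropy, for primitive recognisable random substitutions of constant length, under either of two conditions on the inflation words. They closed by asking for the conditions under which a primitive random substitution is intrinsically ergodic \cite[Question~5.8]{GMRS}. Gohlke and Mitchell \cite{GM} then gave a recognisable example with several measures of maximal entropy. For a class that includes the primitive recognisable rules of constant length, they showed that uniqueness is equivalent to the ergodicity, in inverse time, of a finite-state Markov chain. The transition matrices of this chain vary with time, but each can be computed. One might therefore hope for a finite test.

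We prove that there is none. Intrinsic ergodicity of primitive constant length random substitutions is $\Pi^0_2$-complete, even for recognisable rules on twelve letters (Theorem~\ref{T:undecidable}). Hence no decidable necessary and sufficient condition answers the question of \cite{GMRS}, even in the setting of that paper's own uniqueness theorem.

The same method describes exactly what can happen. Fix a rational potential $\varphi$ that depends on one letter, and consider the set of $\beta$ for which $\beta\varphi$ has a unique equilibrium state. The sets that arise are precisely the effective $G_\delta$ subsets of $\R$ (Theorem~\ref{T:phase}). For instance, two phases can coexist exactly at the rational values of $\beta$, exactly on a Cantor set, or exactly above a non-computable threshold. We give a similar characterisation of the letter frequencies of measures of maximal entropy (Theorem~\ref{T:freq}). Both constructions can be enforced by local rules in the plane (Theorem~\ref{T:SFT}), so these phase diagrams also belong to nearest-neighbour hard-core models on $\Z^2$ with a single chemical potential.

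The complexity does not come from overlaps between inflation words. Our rules are uniquely decodable, their languages are decidable and their entropies are computable. It comes from counting. The numbers of inflation words at successive levels are related by a polynomial map with non-negative coefficients, and we show that their ratios can follow any subtraction-free rational recursion. Such a recursion can simulate a counter machine with doubly exponentially small errors. The state of the machine at time $n$ then decides which images are the most numerous at level $n$, and so which images a measure of maximal entropy prefers.

Descriptions of dynamical invariants in terms of computability follow the model of Hochman and Meyerovitch \cite{HM}. Very flexible phase diagrams are known for continuous potentials on full shifts \cite{KQ,KQW}, where the potential contains infinitely much information, and uncomputable ones are known for ground states of quantum spin systems \cite{BCW}. We use several existing ideas. The reduction to a Markov chain (Proposition~\ref{P:chain}) is a weighted version of that in \cite{GM}. That renormalisation maps of hierarchical models can be chaotic was observed in \cite{MBK}. Simulations of machines by piecewise linear and analytic maps appear in \cite{KCG,GCB}, and our clearing of denominators is the multiplicative form of a device for removing subtraction in \cite{BKNPS}. The use of Bernstein polynomials comes from Bernoulli factories \cite{KO}, and the tile sets are built by the method of Durand, Romashchenko and Shen \cite{DRS}.

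\subsection*{Outline}
Section~\ref{S:prelim} fixes notation and collects facts on Markov chains and computability. In Section~\ref{S:eq} we state the main results, express equilibrium states through a Markov chain, and prove the upper bound on the complexity of phase diagrams. Section~\ref{S:univ} contains the constructions and completes the proofs. Section~\ref{S:ex} gives examples and open questions.

\section{Preliminaries}\label{S:prelim}

\subsection{Random substitutions and their subshifts}

Let $\mc A$ be an alphabet with $d$ letters and let $S$ denote the shift. A \textsl{random substitution of constant length} $\ell\geq2$ assigns to each $a\in\mc A$ a non-empty set $\vartheta(a)\subseteq\mc A^\ell$. We attach no probabilities to the images, since the subshift does not depend on them. For a word or sequence $v$, the set $\vartheta(v)$ consists of all results of replacing each letter of $v$ by one of its images. A word is \textsl{legal} if it occurs in an element of some $\vartheta^n(a)$. We write $\mc L^n$ for the set of legal words of length $n$, and $X_\vartheta$ for the set of bi-infinite sequences all of whose subwords are legal.

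We call $\vartheta$ \textsl{primitive} if there is a $k$ such that, for all $a,b\in\mc A$, the letter $b$ occurs in some word of $\vartheta^k(a)$. Then every legal word occurs in $X_\vartheta$ and $\vartheta(X_\vartheta)\subseteq X_\vartheta$. By compactness, every $x\in X_\vartheta$ is a shift of an element of $\vartheta(y)$ for some $y\in X_\vartheta$. See \cite{GMRS,RS} for background.

We formulate recognisability so that it also covers tilings. Let $D\geq1$, $N\geq2$, $\ell=N^D$ and $\Lambda_n=\{0,\dots,N^n-1\}^D$. A \textsl{block substitution} assigns to each letter a non-empty set $\vartheta(a)\subseteq\mc A^{\Lambda_1}$, and acts on patterns and configurations in the same way.

\begin{definition}
Let $\vartheta$ be a block substitution and let $X\subseteq\mc A^{\Z^D}$ be a subshift in which every letter occurs. The pair $(X,\vartheta)$ is a \textsl{recognisable system} if $\vartheta(X)\subseteq X$ and every $x\in X$ lies in $S^k\vartheta(y)$ for exactly one pair $(k,y)\in\Lambda_1\times X$. A primitive random substitution is \textsl{recognisable} if $(X_\vartheta,\vartheta)$ is a recognisable system.
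\end{definition}

In a recognisable system the same uniqueness holds for $\vartheta^n$ and $\Lambda_n$. Thus each $x$ is cut in a unique way into \textsl{level-$n$ blocks}, each of which has a \textsl{type} in $\mc A$. By compactness, the position and type of the level-$n$ block containing the origin depend only on a finite window of $x$. Further, $\vartheta^n(v)\cap\vartheta^n(v')=\varnothing$ for distinct $v,v'\in\vartheta(a)$, since otherwise a configuration containing $a$ would have an image with two decompositions. Compare \cite[Lemmas~4.4 and~4.5]{GMRS}.

\subsection{Equilibrium states}

A \textsl{one-letter potential} is a function $\varphi\colon\mc A\to\R$, identified with $x\mapsto\varphi(x_0)$. For a finite pattern $w$, let $\varphi(w)$ be the sum of $\varphi$ over its letters. The \textsl{pressure} of $\varphi$ on a subshift $X$ is
\[
\mc P(\varphi)=\max_\mu\,\bigl(h(\mu)+\mu(\varphi)\bigr),
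\]
where $\mu$ runs over the invariant probability measures on $X$ and $h$ denotes entropy. The maximisers are the \textsl{equilibrium states}; for $\varphi=0$ they are the measures of maximal entropy. They form a compact convex set whose extreme points are the ergodic ones. We use the upper semi-continuity of $h$, and the variational principle, which for $X_\vartheta$ reads $\mc P(\varphi)=\lim_n n^{-1}\log\sum_{w\in\mc L^n}\me^{\varphi(w)}$; see \cite{Keller,Walters}. The \textsl{uniqueness set} of $\varphi$ is
\[
\mc U(X,\varphi)=\{\beta\in\R:\beta\varphi\text{ has a unique equilibrium state on }X\}.
\]
For a surjection $\kappa\colon\mc A\to\mc B$, the \textsl{frequency set} $\mc F(X,\kappa)$ consists of the laws of $\kappa(x_0)$ under the measures of maximal entropy. It is a subset of the simplex $\Delta(\mc B)$ of probability vectors on $\mc B$.

\subsection{Markov chains in inverse time}

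Probability vectors are rows, with the $\ell^1$ norm, and the norm of a matrix is the largest norm of a row. Let $(P_n)_{n\geq0}$ be stochastic matrices on a finite set $I$, where $P_n$ governs the step from level $n+1$ down to level $n$. An \textsl{entrance law} is a sequence $r=(r_n)_{n\ge0}$ in $\Delta(I)$ with $r_n=r_{n+1}P_n$ for all $n$. The convex set $\mc E(P)$ of entrance laws does not change, up to affine bijection, if we insert identity matrices or multiply finite runs of consecutive matrices together.

\begin{lemma}\label{L:entrance}
Let $(P_n)$ be a sequence of stochastic matrices on $I$.
\begin{enumerate}
\item Let $V_0$ be a stochastic $I\times\mc B$ matrix and put $V_{n+1}=P_nV_n$. The convex hulls of the rows of $V_n$ decrease with $n$, and their intersection is $\{r_0V_0:r\in\mc E(P)\}$.
\item If $(P'_n)$ are stochastic and $\sum_n\|P_n-P'_n\|<\infty$, then $\mc E(P)$ and $\mc E(P')$ are in affine bijection.
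\item Let $(Q_n)$ be stochastic matrices on $\mc A$, and let $\iota\colon\mc A\to I$ be a surjection with
\[
\sum_{b:\,\iota(b)=j}Q_n(a,b)=P_n(\iota(a),j)
\]
for all $n,a,j$. Suppose there is a $c>0$ such that any two copies of the $Q$-chain, started at the same level with the same value of $\iota$, can be coupled so that their values of $\iota$ always agree and they coincide after two steps with probability at least $c$. Then $\iota$ induces an affine bijection from $\mc E(Q)$ to $\mc E(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rows of $V_{n+1}$ are convex combinations of those of $V_n$, and $r_0V_0=r_nV_n$ for every entrance law. Conversely, a point of the intersection equals $r^{(n)}V_n$ for some $r^{(n)}\in\Delta(I)$. Propagate $r^{(n)}$ down from level $n$ and take a limit point as $n\to\infty$.

(2) For $r\in\mc E(P)$ put $r'_m=\lim_n r_nP'_{n-1}\cdots P'_m$. Consecutive terms differ by at most $\|P_n-P'_n\|$, so the limit exists, $r'\in\mc E(P')$ and $\|r'_m-r_m\|\to0$. Two entrance laws of the same chain whose distance tends to zero are equal, because stochastic matrices do not increase distances. Hence the symmetric construction is inverse to $r\mapsto r'$.

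(3) Given $r\in\mc E(P)$, lift $r_n$ arbitrarily to $\mc A$, propagate it down and take a limit point. This proves surjectivity. If two entrance laws of $Q$ have the same image, repeated coupling from level $n+2k$ shows that their distance at level $n$ is at most $2(1-c)^k$ for every $k$.
\end{proof}

\subsection{Computability}

We refer to \cite{Soare} for the standard notions, including Kleene's recursion theorem. A decision problem is $\Pi^0_2$ if it has the form $\forall k\,\exists n\,R(\cdot,k,n)$ with $R$ decidable. It is $\Pi^0_2$-\textsl{complete} if, in addition, every such problem reduces computably to it. Whether a given program prints infinitely many symbols is a $\Pi^0_2$-complete problem.

A set $G\subseteq\R$ is an \textsl{effective} $G_\delta$ if $G=\bigcap_k\bigcup_iO_{k,i}$ for a computable family of open intervals with rational endpoints, possibly empty. A set $K\subseteq\Delta(\mc B)$ is an \textsl{effective polytope} if it is the intersection of a decreasing sequence $(K_j)$, where $K_j$ is the convex hull of $k$ rational points of $\Delta(\mc B)$, these points are computable from $j$, and $k$ does not depend on $j$. When $\#\mc B=2$, the effective polytopes are the intervals whose left endpoint is an increasing limit, and whose right endpoint is a decreasing limit, of a computable sequence of rationals.

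A \textsl{two-counter machine} has states $1,\dots,J$, with $J\geq2$, and two counters $c_1,c_2\geq0$. It starts in state $1$ with both counters zero. Let $\zeta_j=\min(c_j,1)$. In state $q$, the machine moves to a state $\delta(q,\zeta)$ and adds $\Delta_j(q,\zeta)\in\{-1,0,1\}$ to $c_j$, never decreasing a zero counter. Two-counter machines simulate arbitrary programs step by step \cite[Chapter~14]{Minsky}. We use this in the following form. From a program that prints a finite or infinite sequence over a finite set $\Sigma$, one can compute a two-counter machine that runs forever, with states labelled by $\Sigma\cup\{\mathsf{idle}\}$, such that the labels other than $\mathsf{idle}$ met along its run form the printed sequence.

\section{Equilibrium states}\label{S:eq}

\subsection{Main results}

\begin{theorem}\label{T:undecidable}
Deciding whether a primitive random substitution of constant length has an intrinsically ergodic subshift is a $\Pi^0_2$-complete problem. It remains $\Pi^0_2$-hard for recognisable random substitutions on twelve letters with at most two ergodic measures of maximal entropy.
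\end{theorem}

In particular, neither intrinsic ergodicity nor its failure can always be confirmed by a finite computation.

\begin{theorem}\label{T:phase}
For $G\subseteq\R$, the following are equivalent.
\begin{enumerate}
\item $G$ is an effective $G_\delta$.
\item $G=\mc U(X_\vartheta,\varphi)$ for a primitive random substitution $\vartheta$ of constant length and some $\varphi\colon\mc A\to\Q$.
\item $G=\mc U(X_\vartheta,\varphi)$ for a primitive recognisable random substitution $\vartheta$ of constant length on eighteen letters and some $\varphi\colon\mc A\to\{0,1\}$, and $\beta\varphi$ has exactly two ergodic equilibrium states for each $\beta\notin G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:freq}
Let $\#\mc B\geq2$. A set $K\subseteq\Delta(\mc B)$ is a frequency set $\mc F(X_\vartheta,\kappa)$ of some primitive recognisable random substitution of constant length if and only if it is an effective polytope contained in the relative interior of $\Delta(\mc B)$.
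\end{theorem}

A \textsl{Wang shift} is the set of tilings of $\Z^2$ by a finite set of unit squares with coloured edges, in which adjacent edges have equal colours. It is a nearest-neighbour shift of finite type.

\begin{theorem}\label{T:SFT}
For every effective $G_\delta$ set $G\subseteq\R$ there are a Wang shift $X$ and a $\{0,1\}$-valued one-letter potential $\varphi$ such that $\beta\varphi$ has a unique equilibrium state for $\beta\in G$, and exactly two ergodic ones for $\beta\notin G$. Moreover, every set $K$ as in Theorem~\ref{T:freq} is a frequency set of a Wang shift.
\end{theorem}

\subsection{Renormalisation}

For a block substitution $\vartheta$ and a one-letter potential $\varphi$, put
\[
Z_n(a)=\sum_{w\in\vartheta^n(a)}\me^{\varphi(w)},\qquad
p_n^-=\ell^{-n}\min_a\log Z_n(a),\qquad p_n^+=\ell^{-n}\max_a\log Z_n(a).
\]

\begin{lemma}\label{L:gap}
Suppose there is a $k\geq 1$ such that, for all $n$ and $a$, some pattern in $\vartheta^k(a)$ contains a letter at which $Z_n$ is maximal. Then $p_n^-$ and $p_n^+$ converge to a common limit. This applies to every primitive $\vartheta$.
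\end{lemma}

\begin{proof}
The patterns in $\vartheta^n(v)$ have total weight $\prod_iZ_n(v_i)$. Hence $Z_{n+k}(a)$ lies between the maximum and the sum of these products over $v\in\vartheta^k(a)$, for any $k$. Taking $k=1$ gives $p^-_{n+1}\geq p^-_n$ and $p^+_{n+1}\leq p^+_n+O(\ell^{-n})$, so both sequences converge. The hypothesis gives $p^-_{n+k}\geq\ell^{-k}p_n^++(1-\ell^{-k})p^-_n$, so the limits agree.
\end{proof}

Now let $(X,\vartheta)$ be a recognisable system, and let $\gamma_{n,a}$ be the law $\me^{\varphi(w)}/Z_n(a)$ on $\vartheta^n(a)$. Since the sets $\vartheta^n(v)$ with $v\in\vartheta(a)$ are disjoint,
\begin{equation}\label{E:recursion}
Z_{n+1}(a)=\sum_{v\in\vartheta(a)}\prod_iZ_n(v_i).
\end{equation}
So one samples from $\gamma_{n+1,a}$ by choosing $v\in\vartheta(a)$ with probability $\prod_iZ_n(v_i)/Z_{n+1}(a)$, and then sampling independently from the laws $\gamma_{n,v_i}$. Let $Q_n(a,b)$ be the probability that a uniformly chosen letter of this random pattern $v$ equals $b$.

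For $\varphi=0$ and $X=X_\vartheta$, the next result is essentially due to Gohlke and Mitchell \cite{GM}. We give a proof in the generality that we need.

\begin{prop}\label{P:chain}
Let $(X,\vartheta)$ be a recognisable system with $p_n^+-p_n^-\to0$. For an invariant measure $\mu$, let $r^\mu_n$ be the law of the type of the level-$n$ block containing the origin. Then $\mu\mapsto(r^\mu_n)_{n\geq0}$ is an affine bijection from the equilibrium states of $\varphi$ onto $\mc E(Q)$.
\end{prop}

\begin{proof}
The $\ell^n$ sets $S^k\vartheta^n(X)$, $k\in\Lambda_n$, partition $X$ and have equal measure. Conditioned on $k=0$, a configuration is equivalent to a stationary process $(y_i,w_i)_{i\in\Z^D}$ with $y\in X$ and $w_i\in\vartheta^n(y_i)$. The law of $y_0$ is $r^\mu_n$, and
\begin{equation}\label{E:free}
\begin{split}
\ell^n\bigl(h(\mu)+\mu(\varphi)\bigr)&=h(y,w)+\mathbb E[\varphi(w_0)]\\
&\leq h(y)+H(w_0\,|\,y_0)+\mathbb E[\varphi(w_0)]\leq h(y)+\sum_ar^\mu_n(a)\log Z_n(a).
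\end{split}
\end{equation}
The last inequality is strict unless $w_0$ has conditional law $\gamma_{n,y_0}$ given $y_0$. The right-hand side is attained by another invariant measure on $X$: keep the law of $y$, draw the $w_i$ independently from $\gamma_{n,y_i}$, and average over the shifts in $\Lambda_n$. Therefore, under an equilibrium state, $w_0$ has conditional law $\gamma_{n,y_0}$ at every level $n$. The sampling rule above then gives $r^\mu\in\mc E(Q)$. Also, \eqref{E:free} gives $\mc P(\varphi)\leq p_n^++\ell^{-n}\log d$.

For $r\in\mc E(Q)$ and a finite pattern $u$, set
\[
\nu_n(u)=\ell^{-n}\sum_ar_n(a)\sum_w\gamma_{n,a}(w)\,|w|_u,
\]
where $|w|_u$ counts the occurrences of $u$ in $w$. If $r=r^\mu$ for an equilibrium state $\mu$, then $\mu([u])=\nu_n(u)+O(N^{-n})$, the error coming from occurrences that cross block boundaries. This proves injectivity.

Now let $r\in\mc E(Q)$ be arbitrary. The sampling rule gives $\nu_{n+1}(u)-\nu_n(u)=O(N^{-n})$. Let $\mu_n$ be the invariant measure on the full shift obtained by juxtaposing independent blocks of law $\sum_ar_n(a)\gamma_{n,a}$ and applying a uniform shift. Then $\mu_n([u])=\nu_n(u)+O(N^{-n})$, so $\mu_n$ converges to a measure $\mu$. If $u$ does not occur in $X$ then $\nu_n(u)=0$, so $\mu$ is supported on $X$. Conditioning on the shift and the types gives
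\[
h(\mu_n)+\mu_n(\varphi)\geq\ell^{-n}\sum_ar_n(a)\log Z_n(a)\geq p^-_n.
\]
Since $\liminf_n p_n^-\geq\mc P(\varphi)$, upper semi-continuity shows that $\mu$ is an equilibrium state.

Finally, the level-$n$ type is read from a finite window. Inside a pattern of $\vartheta^{n'}(a)$, away from its boundary, this window returns the type used in sampling the pattern. The expected frequencies of those types are $r_{n'}Q_{n'-1}\cdots Q_n=r_n$. Letting $n'\to\infty$ gives $r_n^\mu=r_n$.
\end{proof}

\subsection{The upper bound}

Recognisability is not needed here.

\begin{prop}\label{P:upper}
Let $\vartheta$ be a primitive random substitution of constant length and let $\varphi\colon\mc A\to\Q$. Then $\mc U(X_\vartheta,\varphi)$ is an effective $G_\delta$, with a description computable from $\vartheta$ and $\varphi$.
\end{prop}

\begin{proof}
The legal words of length at most $n$ form the smallest set that contains the letters and is closed under taking subwords of images of length at most $n$. So $\mc L^n$ is computable.

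Define $Z_n$ and $p^\pm_n$ using $\beta\varphi$. If $v\in\mc L^k$, then $\vartheta^n(v)$ is a subset of $\mc L^{k\ell^n}$ of weight $\prod_iZ_n(v_i)$. Conversely, every word of $\mc L^{k\ell^n}$ occurs in an element of $\vartheta^n(v)$ for some $v\in\mc A^{k+1}$. Letting $k\to\infty$ in the variational principle gives
\[
p_n^-\leq\mc P(\beta\varphi)\leq p_n^++\ell^{-n}\log d.
\]
By Lemma~\ref{L:gap}, the function $\beta\mapsto\mc P(\beta\varphi)$ is computable.

Let $\mc M_n$ be the rational polytope of probability vectors $\nu$ on $\mc L^n$ whose marginals on the first and last $n-1$ letters agree. Put $\Phi_n(\nu)=H(\nu)/n+\beta\nu(\varphi)$. Passing to a shorter marginal does not decrease this quantity. For a word $u$ and integers $k\geq1$ and $n\geq|u|$, define
\[
\Gamma_{u,k,n}(\beta)=\max\bigl\{\min(\Phi_n(\nu),\Phi_n(\nu')):\nu,\nu'\in\mc M_n,\ \nu([u])-\nu'([u])\geq1/k\bigr\},
\]
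with $\max\varnothing=-\infty$. Emptiness is decidable, and otherwise this is a computable function of $\beta$.

If two equilibrium states differ by at least $1/k$ on $[u]$, their marginals show that $\Gamma_{u,k,n}(\beta)\geq\mc P(\beta\varphi)$ for all $n$. Conversely, if this inequality holds for all $n$, a limit point of the maximising pairs is a pair of equilibrium states differing by at least $1/k$ on $[u]$. Hence
\[
\mc U(X_\vartheta,\varphi)=\bigcap_{u,k}\bigcup_n\{\beta:\Gamma_{u,k,n}(\beta)<\mc P(\beta\varphi)\},
\]
and each set on the right is a computable union of rational open intervals.
\end{proof}

\section{Universality}\label{S:univ}

\subsection{Realising rational recursions}

Call a function on $(0,\infty)^m$ \textsl{subtraction-free} if it is a quotient of two non-zero polynomials with non-negative integer coefficients. These functions include the positive rational constants, and are closed under sums, products, quotients and composition.

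\begin{lemma}\label{L:realise}
Let $f\colon(0,\infty)^m\to(0,\infty)^m$ have subtraction-free coordinates, and let $P(x)$ be an $I\times I$ matrix of subtraction-free functions with row sums $1$. From these data one can compute a primitive recognisable random substitution $\vartheta$ of constant length on $\{0,\dots,m\}\times I$ with the following property.

Let $\xi\in(0,\infty)^m$, put $\xi_0=1$ and let $\varphi(c,i)=\log\xi_c$. Then the equilibrium states of $\varphi$ are in affine bijection with the entrance laws $r$ of the matrices $P_n=P(f^n(\xi))$. Under this bijection, $r_0$ is the law of the $I$-coordinate of $x_0$.
\end{lemma}

We call $c$ the \textsl{control} and $i$ the \textsl{colour} of the letter $(c,i)$.

\begin{proof}
Substitute $x_c=Y_c/Y_0$ and clear denominators. This gives non-zero homogeneous polynomials in $Y_0,\dots,Y_m$ with non-negative integer coefficients: $F_0,\dots,F_m$ of one degree with $F_c/F_0=f_c$, and $G,G_{ij}$ of one degree with $G_{ij}/G=P_{ij}$. Note that $\sum_jG_{ij}=G$.

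Let $\ell_0$ be the degree of the products $F_cG_{ij}$. List the monomials of all these products, each as often as its coefficient indicates, and number them $k=1,\dots,R$. We call $k$ a \textsl{production}, and write $(c(k),i(k),j(k))$ for the triple it comes from. Let $v_k$ be a word over $\{0,\dots,m\}$ in which each $c$ occurs as often as $Y_c$ does in the $k$-th monomial. Put $L=R+\ell_0+1$ and
\[
u_k=1\,0^L\,1\,0^k\,1\,0^{R-k}\,1\,2\cdots m.
\]
The letter counts of $u_k$ do not depend on $k$; let $T$ be the corresponding monomial. Production $k$ has \textsl{parent} $a(k)=(c(k),i(k))$. Its image is the word whose controls are $u_kv_k$ and whose colours all equal $j(k)$. Let $\vartheta(a)$ be the set of images of the productions with parent $a$, and let $\ell$ be their common length.

Each $u_k$ contains every control and each $G_{ij}$ is non-zero, so $\vartheta$ is primitive. In a concatenation of images, the runs of $L$ zeros occur only at the second position of each image. They therefore locate the images. The next run of zeros reveals $k$, and hence the parent. So $\vartheta$ is recognisable.

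We claim that $Z_n(c,i)=Y^{(n)}_c$ does not depend on $i$. This is true for $n=0$, with $Y^{(0)}_c=\xi_c$. If it is true for $n$, then \eqref{E:recursion} gives
\begin{equation}\label{E:projective}
Z_{n+1}(c,i)=\sum_j(TF_cG_{ij})(Y^{(n)})=(TGF_c)(Y^{(n)}),
\end{equation}
which proves the claim. The factor $TG$ is the same for all $c$, so $Y_c^{(n)}/Y^{(n)}_0$ is the $c$-th coordinate of $f^n(\xi)$. Also by \eqref{E:projective}, a letter $(c,i)$ at level $n+1$ chooses a production with $j(k)=j$ with probability $(G_{ij}/G)(Y^{(n)})=P_n(i,j)$.

Thus the colours of the chain $Q$ form the chain $P$. Two copies of the $Q$-chain with the same colour can choose the same next colour $j$ and the same position in the image. With probability $1/\ell$ this is the first position, and then both move to $(1,j)$. The result follows from Lemma~\ref{L:gap}, Proposition~\ref{P:chain} and Lemma~\ref{L:entrance}(3).
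\end{proof}

\subsection{Running a program}

Fix a two-counter machine. We store its state and counters as exponents of a rapidly growing variable $t$. In the variables $(t,y_0,y_1,y_2)$ define, for $1\leq q\leq J$ and $\zeta\in\{0,1\}^2$,
\[
\omega_{q,\zeta}=\frac{1}{y_0t^{-2q}+y_0^{-1}t^{2q}}\prod_{j=1}^2t^{1-\zeta_j}y_j^{\zeta_j},
\qquad
w_{q,\zeta}=\frac{\omega_{q,\zeta}^{8J+4}}{\sum_{q',\zeta'}\omega_{q',\zeta'}^{8J+4}}.
\]
Consider the subtraction-free map
\begin{equation}\label{E:machine}
t'=t^2,\qquad y_0'=\sum_{q,\zeta}w_{q,\zeta}\,t^{4\delta(q,\zeta)},\qquad
y_j'=y_j^2\sum_{q,\zeta}w_{q,\zeta}\,t^{4\Delta_j(q,\zeta)}\quad(j=1,2).
\end{equation}

\begin{lemma}\label{L:machine}
Start \eqref{E:machine} at $(t_0,t_0^2,1,1)$ with $t_0\geq4J$. Let $(q^*,\zeta^*)$ be the state and zero pattern of the machine after $n$ steps. At the $n$-th point of the orbit, $t=t_0^{2^n}$ and $w_{q^*,\zeta^*}\geq1-1/t$.
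\end{lemma}

\begin{proof}
Let $c_0=q^*$, and let $c_1,c_2$ be the counters after $n$ steps. We show by induction that
\begin{equation}\label{E:invariant}
y_j=t^{2c_j}E_j,\qquad \max(E_j,E_j^{-1})\leq2^{2^n-1}\qquad(j=0,1,2).
\end{equation}
This holds for $n=0$. Assume it for $n$. Since $t_0\geq4$, it gives $t^{-1/2}\leq E_j\leq t^{1/2}$.

The first factor of $\omega_{q,\zeta}$ is at least $t^{-1/2}/2$ if $q=q^*$, and at most $t^{-3/2}$ otherwise. For $j=1,2$, we have $y_j/t\leq t^{-1/2}$ if $c_j=0$, and $t/y_j\leq t^{-1/2}$ if $c_j\geq1$. Thus changing any of $q^*,\zeta_1^*,\zeta^*_2$ multiplies the corresponding factor of $\omega$ by at most $t^{-1/2}$. There are $4J$ pairs $(q,\zeta)$, so
\[
1-w_{q^*,\zeta^*}\leq4J\,t^{-4J-2}\leq t^{-4J-1}.
\]
This gives the stated bound. In each sum in \eqref{E:machine}, any two of the powers of $t$ differ by a factor of at most $t^{4J}$. Each sum is therefore within a factor $2$ of the power of $t$ that belongs to $(q^*,\zeta^*)$. As $t^4=(t')^2$, the new values have the form required in \eqref{E:invariant}. The new errors and their inverses are at most $2\cdot(2^{2^n-1})^2=2^{2^{n+1}-1}$.
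\end{proof}

A \textsl{command} on a finite set $I$ is a pair $s=(A_s,B_s)$ of rational stochastic matrices. It acts by
\[
M_s=\theta A_s+(1-\theta)B_s,\qquad\text{where }\theta=\frac{\me^\beta}{1+\me^\beta}.
\]
When $A_s=B_s$ we identify the command with this matrix. We put $M_{\mathsf{idle}}=\Id$.

\begin{prop}\label{P:simulate}
Let a program print a finite or infinite sequence $s_0,s_1,\dots$ from a finite set of commands on $I$, and let $\varepsilon>0$ be rational. From these data one can compute a primitive recognisable random substitution of constant length on $\{0,\dots,5\}\times I$, and a $\{0,1\}$-valued potential $\varphi$, as follows. There are levels $n_0<n_1<\cdots$, one for each printed command, and stochastic matrices $P_n=P_n(\beta)$, such that for every $\beta\in\R$:
\begin{enumerate}
\item the equilibrium states of $\beta\varphi$ are in affine bijection with $\mc E(P)$, and $r_0$ is the law of the colour of $x_0$;
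\item $\|P_n-M_{s_j}\|\leq\varepsilon2^{-n}$ if $n=n_j$, and $\|P_n-\Id\|\leq\varepsilon2^{-n}$ for all other $n$.
\end{enumerate}
The matrices $P_n(0)$ are rational and can be computed from the data. So can $n_j$, provided that $s_j$ is printed.
\end{prop}

\begin{proof}
Simulate the program by a two-counter machine with labels $s(q)$, and let $n_j$ be the time at which the label $s_j$ is met. Choose an integer $t_0\geq\max(4J,4/\varepsilon)$. Extend \eqref{E:machine} by a fifth variable $z$ with $z'=z$, started at $\me^\beta$. Let $U$ be the matrix with all entries $1/\#I$, and put
\[
P=\frac{1}{t+1}\,U+\frac{t}{t+1}\sum_{q,\zeta}w_{q,\zeta}\,\frac{zA_{s(q)}+B_{s(q)}}{z+1},
\]
where $A_{\mathsf{idle}}=B_{\mathsf{idle}}=\Id$. This matrix is stochastic and its entries are subtraction-free. Dividing the coordinate $t$ by $t_0$ and the coordinate $y_0$ by $t_0^2$ keeps all functions subtraction-free, and moves the initial point to $\xi=(1,1,1,1,\me^\beta)$.

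Apply Lemma~\ref{L:realise}. The potential belonging to $\xi$ is $\beta\varphi$, where $\varphi$ is the indicator of the letters with control $5$. This gives (1). By Lemma~\ref{L:machine}, the matrix $P_n$ is within $4t_0^{-2^n}\leq\varepsilon2^{-n}$ of $M_{s(q^*)}$, which gives (2). The last assertions follow by iterating the rational map and running the machine.
\end{proof}

By Lemma~\ref{L:entrance}(2), the equilibrium states of $\beta\varphi$ are thus in affine bijection with the entrance laws of the sequence $M_{s_0},M_{s_1},\dots$, continued by identity matrices if it is finite.

\subsection{Proof of Theorem~\ref{T:undecidable}}

Proposition~\ref{P:upper}, evaluated at $\beta=0$, shows that the problem is $\Pi^0_2$. For hardness, let $\#I=2$ and use the single command $U$. Given any program, modify it to print $U$ whenever it would print a symbol, and apply Proposition~\ref{P:simulate}. The alphabet has twelve letters. If $U$ is printed infinitely often, the only entrance law is the constant sequence $(\frac12,\frac12)$. Otherwise the matrices are eventually the identity, and the entrance laws form a segment. So there is one ergodic measure of maximal entropy in the first case, and there are two in the second. \qed

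\subsection{Proof of Theorem~\ref{T:phase}}

We first express an effective $G_\delta$ as the divergence set of a series of coin-tossing probabilities.

\begin{lemma}\label{L:series}
Let $G\subseteq(0,1)$ be an effective $G_\delta$. There is an infinite computable sequence of pairs of non-negative integers $(a_j,b_j)\neq(0,0)$ such that, for $\theta\in(0,1)$,
\[
\sum_j\theta^{a_j}(1-\theta)^{b_j}=\infty\quad\Longleftrightarrow\quad\theta\in G.
\]
\end{lemma}

\begin{proof}
Write $G=\bigcap_kO_k$ with $O_k=\bigcup_{i\geq1}O_{k,i}$. After taking finite intersections we may assume that the sets $O_k$ decrease. Put $g_{k,0}=0$ and
\[
g_{k,i}(\theta)=\min\bigl\{1,\ i\cdot\operatorname{dist}\bigl(\theta,\R\setminus(O_{k,1}\cup\dots\cup O_{k,i})\bigr)\bigr\}.
\]
As $i$ grows, $g_{k,i}$ increases to the indicator of $O_k$. Enumerate the differences $g_{k,i}-g_{k,i-1}$ as $h_1,h_2,\dots$. These functions are non-negative, take computable rational values at rational points, and have known Lipschitz constants. Their sum is $\#\{k:\theta\in O_k\}$, which is infinite exactly on $G$.

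The Bernstein polynomial of degree $n$ approximates an $L$-Lipschitz function on $[0,1]$ to within $L/(2\sqrt n)$. So we can compute a strictly increasing sequence of positive degrees $n_e$ for which the Bernstein polynomial of $h_e$ is within $2^{-e}$ of $h_e$. Round its coefficients down, to obtain
\[
\sum_{a=0}^{n_e}\Bigl\lfloor h_e\Bigl(\frac a{n_e}\Bigr)\binom{n_e}{a}\Bigr\rfloor\theta^a(1-\theta)^{n_e-a}.
\]
Rounding changes the value by at most $(n_e+1)\max(\theta,1-\theta)^{n_e}$, which is summable in $e$ for each $\theta\in(0,1)$. Hence the sum of the rounded polynomials diverges exactly on $G$. List the exponents of their monomials, with multiplicity. To make the list infinite, also insert the pairs $(e,e)$, whose total contribution is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:phase}]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{P:upper}. Assume (1). The map $\beta\mapsto\theta$ is a computable homeomorphism from $\R$ to $(0,1)$, so it carries $G$ to an effective $G_\delta$. Take the pairs $(a_j,b_j)$ that Lemma~\ref{L:series} provides for this set, and put $\pi_j=\theta^{a_j}(1-\theta)^{b_j}\in(0,1)$.

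Let $I=\{0,1,*\}$. We use four commands, each of which fixes the colours not mentioned.
\begin{itemize}
\item $\mathsf{arm}$ sends $1$ to $*$.
\item $\mathsf{heads}$ keeps $*$ with probability $\theta$, and otherwise sends it to $1$.
\item $\mathsf{tails}$ keeps $*$ with probability $1-\theta$, and otherwise sends it to $1$.
\item $\mathsf{fire}$ sends $*$ to $0$.
\end{itemize}
For each $j$ in turn, the program prints the group $\mathsf{fire},\ \mathsf{heads}^{a_j},\ \mathsf{tails}^{b_j},\ \mathsf{arm}$. The chain runs from high levels to low ones, so it meets these commands in reverse order. The $j$-th group therefore fixes $0$. It sends each of $1$ and $*$ to $0$ with probability $\pi_j$, and to $1$ otherwise.

The entrance laws of the grouped chain are thus the sequences $(1-\alpha_j,\alpha_j,0)$ with $\alpha_j\in[0,1]$ and $\alpha_j=(1-\pi_j)\alpha_{j+1}$. If $\sum_j\pi_j=\infty$, then $\alpha_j=0$ for all $j$. If $\sum_j\pi_j<\infty$, the solutions are $\alpha_j=\alpha\prod_{i\geq j}(1-\pi_i)$ with $\alpha\in[0,1]$, and they form a non-degenerate segment. Proposition~\ref{P:simulate} now gives (3), on $6\cdot3$ letters.
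\end{proof}

\subsection{Proof of Theorem~\ref{T:freq}}

For necessity, let row $a$ of $V_0$ be the point mass at $\kappa(a)$. For $\varphi=0$ the matrices $Q_n$ are rational and computable. By Proposition~\ref{P:chain} and Lemma~\ref{L:entrance}(1), the frequency set is an effective polytope. By primitivity some product $Q_{k-1}\cdots Q_0$ has positive entries, so the set lies in the interior of the simplex.

For sufficiency, let $K=\bigcap_{j\geq0}K_j$, where each $K_j$ is spanned by $k$ points. The errors in Proposition~\ref{P:simulate} are small but not zero. To reach $K$ exactly, we let the program compute and correct its own past errors.

Let $B$ be the $\ell^1$ unit ball in the space of vectors on $\mc B$ with sum zero. Its vertices are the vectors $(e_b-e_{b'})/2$ with $b\neq b'$. After discarding finitely many $K_j$, we may choose a rational $\eta>0$ with $K_0+\e\!B\subseteq\Delta(\mc B)$, where $\eta B$ denotes the dilate of $B$. Put $\eta_j=2^{-j}\eta$. The polytope $K_j+\eta_jB$ is the convex hull of $m=k\,\#\mc B\,(\#\mc B-1)$ computable rational points $T_j(1),\dots,T_j(m)$.

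Take $I=\{1,\dots,m\}\times\{0,1\}$ and $\varepsilon=\eta/8$. Let $\kappa\colon I\to\mc B$ map $\{1,\dots,m\}\times\{0\}$ onto $\mc B$, and extend $\kappa$ to letters through their colours. Let $V_0$ be the corresponding matrix of point masses, and put $V_{n+1}=P_n(0)V_n$. The frequency set is the intersection of the convex hulls of the rows of the matrices $V_n$.

We describe the commands by their effect $V\mapsto M_sV$ on rows. For each self-map $g$ of $\{1,\dots,m\}$, the command $\mathsf{mix}_g$ performs
\[
V(i,1)\ \leftarrow\ (1-1/m)\,V(i,1)+(1/m)\,V(g(i),0)\qquad\text{for all }i.
\]
The command $\mathsf{copy}$ performs $V(i,0)\leftarrow V(i,1)$ for all $i$. Every probability vector on $m$ points has an entry of at least $1/m$. It can therefore be written as $(1/m)e_{i}+(1-1/m)c$ with $c$ another probability vector. Iterate this $L$ times. It follows that $L$ suitable mixing commands, followed by $\mathsf{copy}$, bring both $V(i,0)$ and $V(i,1)$ within $2(1-1/m)^L$ of a prescribed rational convex combination of the original rows $V(\cdot,0)$. This can be done for all $i$ at once.

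By the recursion theorem, the program may use its own code. It can then compute the matrices $V_n$, and the levels of the commands it has already printed. The program works in stages $j=0,1,\dots$. Let $N_0=0$, and for $j\ge1$ let $N_j$ be one more than the level of the last command printed before stage $j$. Each stage prints at least one command, so $N_j\geq j$. We maintain the condition
\begin{equation}\label{E:hull}
K_j+\eta_jB\subseteq\conv\{V_{N_j}(i,0):1\leq i\leq m\},
\end{equation}
which holds for $j=0$.

In stage $j$, the program computes $V_{N_j}$. Using \eqref{E:hull}, it writes each $T_j(i)$ as a rational convex combination of the rows $V_{N_j}(\cdot,0)$. It then prints commands that, in the absence of errors, would bring the rows $(i,0)$ and $(i,1)$ within $\eta_j/4$ of $T_j(i)$. The errors from level $N_j$ onwards total at most $2\varepsilon2^{-N_j}\leq\eta_j/4$. Hence
\[
\|V_{N_{j+1}}(i,b)-T_j(i)\|\leq\eta_j/2\qquad\text{for all }(i,b)\in I.
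\]
Comparing support functions, the convex hull of the rows $V_{N_{j+1}}(\cdot,0)$ contains $K_j+(\eta_j/2)B$. This proves \eqref{E:hull} for $j+1$. Moreover, all rows of $V_{N_{j+1}}$ lie in $K_j+2\eta_jB$. So the intersection of the convex hulls is $K$. \qed

\subsection{Proof of Theorem~\ref{T:SFT}}

The constructions for Theorems~\ref{T:phase} and~\ref{T:freq} use the random substitution only through the conclusion of Lemma~\ref{L:realise}. It therefore suffices to obtain that conclusion for a Wang shift whose tiles are labelled by $\{0,\dots,m\}\times I$, with the potential depending on the label.

Keep the productions $k=1,\dots,R$ from the proof of Lemma~\ref{L:realise}, with their parents $a(k)$. Let $N$ be larger than the length of their images. Let $W_k$ be the $N\times N$ pattern whose bottom row begins with the image of production $k$, and whose other entries are $(0,j(k))$. We define a tile set $\tau$ by the fixed-point construction of \cite[Section~2]{DRS}, with one extra layer.

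\begin{enumerate}
\item Each tile has an \textsl{address} in $(\Z/N\Z)^2$, and the edge colours force adjacent tiles to have consecutive addresses. Every tiling is thus cut uniquely into $N\times N$ blocks.
\item Each tile has a production number $k$. It is passed across all edges inside a block, and across no edge between blocks. The \textsl{label} $\lambda(t)$ of a tile $t$ is the entry of $W_k$ at the address of $t$.
\item Each side of a block carries a string of $2\lceil\log_2N\rceil+O(1)$ bits, enough to encode an edge colour of $\tau$. Wires take these strings to a central zone of the block. This zone holds the space-time diagram of a fixed deterministic universal machine with a hard-wired program. The input consists of the four strings and the production number $k$ of the block, and the computation must accept. Outside the wires and the central zone, and in particular at the corners of the block, this layer is blank.
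\end{enumerate}
The program accepts if and only if the four strings are the edge colours of a tile $t\in\tau$ with $\lambda(t)=a(k)$. As in \cite[Section~2.3]{DRS}, this is not circular. To test whether $t\in\tau$, the program only has to do arithmetic on addresses, consult fixed finite tables, and possibly read one bit of its own text. It runs in time polynomial in $\log N$, and so fits in the central zone once $N$ is large. Fix such an $N$.

The correctly tiled blocks are now in bijection with the pairs $(t,k)$ such that $t\in\tau$ and $a(k)=\lambda(t)$. Two adjacent blocks match if and only if the corresponding tiles $t$ do. Let $\vartheta(t)$ be the set of blocks that belong to $t$, and let $X$ be the Wang shift of $\tau$. The patterns in $\vartheta^n(t)$ are correctly tiled, so $X\neq\varnothing$. After discarding the tiles that occur in no tiling, $(X,\vartheta)$ is a recognisable system with $D=2$.

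The labels in the block $(t,k)$ form the pattern $W_k$. So the induction in Lemma~\ref{L:realise} shows that $Z_n(t)$ depends only on the control of $\lambda(t)$. It obeys \eqref{E:projective}, with $T$ multiplied by a fixed power of $Y_0$. The ratios of the $Z_n$ therefore follow $f$, and the colours of the labels form the chain $P_n=P(f^n(\xi))$. Every block contains every control, so Lemma~\ref{L:gap} and Proposition~\ref{P:chain} apply.

It remains to check the coupling in Lemma~\ref{L:entrance}(3). Two copies of the chain with the same colour can always choose the same next colour $j$ and the same address. With probability at least $N^{-2}$, both then have label $(0,j)$. In that case they can choose the same production at the next step. With probability at least $N^{-2}$ they then move to the lower left corner, where the tile depends only on the production. So the two copies coincide after two steps with probability at least $N^{-4}$. \qed

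\section{Examples and open questions}\label{S:ex}

\begin{example}[The case of equal counts]
Let $\vartheta$ be primitive, recognisable and of constant length, and suppose that $\#\vartheta(a)$ does not depend on $a$. For $\varphi=0$, \eqref{E:recursion} shows that $Z_n(a)$ does not depend on $a$ either. Then $Q_n$ is one fixed primitive matrix, which has a unique entrance law. This recovers \cite[Theorem~4.8(i)]{GMRS}. The hypothesis there places the orbit at a fixed point of the projective recursion, where no computation takes place.
\end{example}

\begin{example}[A transition on four letters]
In Lemma~\ref{L:realise}, take $m=1$, $\#I=2$, $f(t)=t^2$, $P(t)=(t\,\Id+U)/(t+1)$ and $\xi=\me^\beta$. The second eigenvalue of $P_n$ is $t_n/(t_n+1)$, where $t_n=\exp(2^n\beta)$. The product of these eigenvalues is positive exactly when $\beta>0$. So the equilibrium state is unique for $\beta\leq0$, and there are two ergodic ones for $\beta>0$.
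\end{example}

\begin{example}[Prescribed coexistence]
Let $\Omega\in(0,1)$ be a non-computable number that is the limit of a computable increasing sequence of rationals, such as a halting probability. Each of the sets
\[
\Q,\qquad\text{the middle-third Cantor set},\qquad(\Omega,\infty),\qquad\R
\]
has an effective $G_\delta$ complement. Each is therefore the exact set of $\beta$ at which two phases coexist, both for a random substitution on eighteen letters and for a Wang shift. The convex function $\beta\mapsto\mc P(\beta\varphi)$ has at most countably many corners, so in general the phases are told apart by observables other than $\varphi$.
\end{example}

\begin{example}[Non-computable frequencies]
Let $\Omega<r<1$ with $r$ rational. By Theorem~\ref{T:freq}, there is a primitive recognisable random substitution for which the frequency of a certain set of letters ranges over exactly $[\Omega,r]$, as the measure ranges over the measures of maximal entropy. The value $\Omega$ is attained by an ergodic one. This measure is not computable, although the language and the entropy of the subshift are.
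\end{example}

\begin{example}[Arithmetic statements]
The proof of Theorem~\ref{T:undecidable} gives a random substitution on twelve letters that is intrinsically ergodic if and only if there are infinitely many twin primes. It gives another that is intrinsically ergodic if and only if ZFC is consistent. If ZFC is consistent, then by G\"odel's second incompleteness theorem it cannot prove that this subshift has a unique measure of maximal entropy.
\end{example}

Our alphabets are small but our images are very long. They have to be unbounded in length, since a fixed alphabet and length allow only finitely many rules. We have made no attempt to minimise the alphabet.

\begin{question}
What is the least number of letters on which intrinsic ergodicity of primitive recognisable constant length random substitutions is undecidable?
\end{question}

The lower bounds in this paper apply to any class that contains our examples, and in particular to all primitive random substitutions. The matching upper bound in Proposition~\ref{P:upper} uses constant length to compute the pressure.

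\begin{question}
Is the uniqueness set of a rational one-letter potential an effective $G_\delta$ for every primitive random substitution?
\end{question}

Finally, the matching rules in Theorem~\ref{T:SFT} are hard constraints, and our proof does not allow them to be violated at finite cost.

\begin{question}
Which subsets of $(0,\infty)$ are the sets of inverse temperatures at which a rational finite-range potential on a two-dimensional full shift has a unique equilibrium state?
\end{question}

\end{document}
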